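\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\Lbf}{\mathbf{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Kurepa line which embeds into every Kurepa line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, relative to an inaccessible cardinal, it is consistent with $\CH$ that one Kurepa line embeds into all Kurepa lines. This line has no Aronszajn suborder, and it is isomorphic to its reverse and to each of its dense $\aleph_2$-dense suborders. We also show that the inaccessible cardinal is necessary.
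\end{abstract}

\maketitle

\section{Introduction}

A \emph{basis} for a class of linear orders is a subclass such that every order in the class contains a copy of a member of the subclass. A linear order without end points is \emph{$\kappa$-dense} if there are exactly $\kappa$ points between any two of its points. We write $L^*$ for the reverse of $L$. Baumgartner \cite{Baum} showed that all $\aleph_1$-dense sets of reals can be isomorphic, and in that case the uncountable sets of reals have a one element basis. For Aronszajn lines two elements are always needed, and Moore \cite{Moore} showed that two suffice under $\mathrm{PFA}$.

We consider these questions for Kurepa lines. As in \cite{Tod}, a \emph{Kurepa line} is a linear order of size at least $\aleph_2$ which has a dense subset of size $\aleph_1$ and contains no copy of an uncountable set of reals. It is \emph{minimal} if it embeds into all of its Kurepa suborders. Lamei Ramandi proved the following.

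\begin{thm}[\cite{line}]\label{old}
Each of the following is consistent with $\ZFC$, and can be witnessed by a line without Aronszajn suborders.
\begin{enumerate}
\item Some Kurepa line is isomorphic to each of its dense $\aleph_2$-dense suborders.
\item Some Kurepa line is minimal.
\end{enumerate}
\end{thm}

These statements compare a line only with its own suborders. Our main theorem provides a single line which has both properties and is a basis for all Kurepa lines.

\begin{thm}\label{main}
Relative to an inaccessible cardinal, it is consistent with $\ZFC+\CH$ that there is a Kurepa line $K$ of size $\aleph_2$ such that:
\begin{enumerate}
\item $K$ is isomorphic to $K^*$ and to every dense $\aleph_2$-dense suborder of $K$,
\item $K$ has no Aronszajn suborder, and
\item $K$ embeds into every Kurepa line.
\end{enumerate}
In the same model there is a Kurepa tree which club embeds into every normal Kurepa tree.
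\end{thm}

Countable subsets of $K$ are closed, so $K$ also satisfies the definition of a Kurepa line used in \cite{line}. Without the inaccessible cardinal, the same construction still strengthens Theorem \ref{old}.

\begin{thm}\label{zfc}
If $\ZFC$ is consistent, then it is consistent with $\ZFC+\CH$ that there is a minimal Kurepa line which satisfies (1) and (2) of Theorem \ref{main}.
\end{thm}

For (3), however, the large cardinal cannot be avoided.

\begin{thm}\label{lower}
Assume $\omega_2$ is not inaccessible in $\Lbf$. Then there is a Kurepa line $L$ such that no Kurepa line embeds into both $L$ and $L^*$. If moreover $\CH$ holds, then every basis for the Kurepa lines has at least $\aleph_3$ elements.
\end{thm}

Hence the existence of a Kurepa line which embeds into every Kurepa line is equiconsistent with the existence of an inaccessible cardinal.

The closest earlier work is \cite{line} and its predecessor \cite{tree}, which produces a Kurepa tree that is minimal under club embeddings. In the other direction, \cite{LT} finds Kurepa trees which are not club isomorphic in many models obtained without large cardinals. We take from \cite{line,tree} the plan of adding a generic tree and then embeddings with countably many promises about branches. We also take from them the use of lower bounds in which every top node lies on a named branch.

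Our chain condition argument is different. We make the sets of branches used as values at different stages almost disjoint. Then, over a small model, the remaining branches are freely generated by generic ones. This allows embeddings which reverse or rearrange the lexicographic order. Together with a version of Silver's splitting argument \cite{Silver}, it also shows that every branch of every $\omega_1$-tree depends continuously on finitely many branches of the generic tree. We force only embeddings, and obtain the isomorphisms afterwards by a back and forth argument in the style of Knaster and Reichbach \cite{KR}. The lines in Theorem \ref{lower} come from the Kurepa tree of a simplified morass \cite{Vel}. They are analogues of the increasing and entangled sets of Abraham and Shelah \cite{AS}.

\section{Preliminaries}

For sequences $s,t$ of rationals, $s\subseteq t$ means that $t$ extends $s$. We write $s<t$ if they differ at some coordinate and $s$ is smaller at the first such coordinate. The coordinatewise negative of $s$ is $-s$. An \emph{$\omega_1$-tree} is a set $T\subseteq\Qbb^{<\omega_1}$ which is closed under initial segments and whose levels $T(\gamma)=T\cap\Qbb^\gamma$ are countable and nonempty. Every normal $\omega_1$-tree with a root has this form up to isomorphism. The set of cofinal branches of $T$ is $\Bcal(T)\subseteq\Qbb^{\omega_1}$, and $T\rest A=\bigcup_{\gamma\in A}T(\gamma)$. A \emph{tree embedding} is an injective map which preserves length and $\subseteq$. It is a \emph{club embedding} of $T$ if its domain is $T\rest A$ for a club $A$. We use the same letter for the continuous injection which it induces on branches.

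The topology on $\Qbb^{\omega_1}$ is generated by the \emph{cones}, that is, the sets of all extensions of a given countable sequence. Countable unions of closed sets are closed. The entries of a tuple $\bar t$ of nodes always have the same length, and $\subseteq$ and $\rest$ apply to tuples entry by entry.

We fix a large regular cardinal $\chi$. If $M\prec H_\chi$ is countable and $P\in M$ is a poset, a decreasing sequence in $P\cap M$ is \emph{$M$-generic} if it meets every dense open subset of $P$ in $M$. The first two lemmas are standard.

\begin{lem}\label{lines}
Every set of $\aleph_2$ cofinal branches of an $\omega_1$-tree is a Kurepa line, and every Kurepa line contains a copy of such a set.
\end{lem}
\begin{proof}
Let $Y$ be such a set. One point from each cone which meets $Y$ gives a dense subset of size $\aleph_1$. If $Z\subseteq Y$ embeds into the reals, take a countable dense subset of $Z$ and a level at which its points are distinct. Each cone at that level has finite intersection with $Z$, so $Z$ is countable.

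Let $\{d_\gamma:\gamma<\omega_1\}$ be dense in a Kurepa line $L$. Send $a\in L$ to the characteristic function of $\{\gamma:d_\gamma<a\}$. This map is weakly increasing and at most two-to-one. Points which realize different cuts over a countable set form a real type. So the initial segments of the values form an $\omega_1$-tree.
\end{proof}

A set of branches is \emph{perfect} if it is nonempty and closed and each of its points is a limit of it from both sides. A set $C$ of branches is \emph{thin} if for each node $t$ only finitely many $t^\frown r$, $r\in\Qbb$, have an extension in $C$.

\begin{lem}\label{top}
Assume $T$ is an $\omega_1$-tree, $t^\frown r\in T$ for all $t\in T$ and $r\in\Qbb$, and every node lies on a member of $B=\Bcal(T)$.
\begin{enumerate}
\item $B$ is perfect and its topology is the order topology.
\item Perfect subsets of $B$ have cofinality and coinitiality $\omega$.
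\item A continuous strictly monotone $g:B\to B$ maps perfect sets to perfect sets.
\item If $T$ has no Aronszajn subtree, then $B$ has no Aronszajn suborder.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds because cones are convex, have no end points, and separate points. Every monotone $\omega_1$-sequence in $B$ converges, since its restrictions to any level are eventually constant. Conversely, every limit point $v$ of a set $Z$ is the limit of a strictly monotone $\omega_1$-sequence from $Z$: take points which split from $v$ at increasing levels and on the same side.

A perfect set has no end points and has cofinality at most $\omega_1$. A cofinal $\omega_1$-sequence would converge to a maximum. This and its mirror image give (2). For (3), let $C$ be perfect. A monotone $\omega_1$-sequence in $g[C]$ is the image of one which converges in $C$, so $g[C]$ is closed. The rest follows from continuity. For (4), let $Z\subseteq B$ be uncountable. The nodes with uncountably many extensions in $Z$ form a subtree of height $\omega_1$. A cofinal branch of it is a limit point of $Z$, so $Z$ contains $\omega_1$ or $\omega_1^*$.
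\end{proof}

Let $\gamma$ be a countable limit ordinal and $U,D\subseteq\Qbb^\gamma$. We say $U$ is \emph{sparse over $D$} if:
\begin{itemize}
\item $\{s\rest\eta:s\in U\}$ is finite for every $\eta<\gamma$, and
\item for every $v\in D\setminus U$, either $\{s\in U:s<v\}$ is empty or has a maximum, or $\{s\in U:s>v\}$ is empty or has a minimum.
\end{itemize}

\begin{lem}\label{sparse}
Assume $W,D\subseteq\Qbb^\gamma$ are countable, and for all $s\in W$ and $\eta<\gamma$ there are $s^-<s<s^+$ in $W$ which extend $s\rest\eta$. Then each $s_0\in W$ belongs to a set $U\subseteq W$ which is isomorphic to $\Qbb$ and sparse over $D$.
\end{lem}
\begin{proof}
$W$ is a dense order without end points. Enumerate $D\cup W$ as $\Seq{v_k:k<\omega}$ and let $\eta_k$ increase to $\gamma$. At each step we have a finite set of chosen points and, in each of its complementary intervals, one nonempty open interval of $W$ reserved for later points. Start with $s_0$ and the two rays it determines. At step $k$, shrink each reserved interval so that it lies on one side of $v_k$ and its points agree below $\eta_k$. Then choose a point in it and reserve the two halves.

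The set $U$ of chosen points is isomorphic to $\Qbb$ and has finitely many restrictions to each $\eta_k$. If $v_k\notin U$, then at step $k$ it lies in a complementary interval, and the part of this interval on one side of $v_k$ never receives a point.
\end{proof}

For Theorem \ref{lower} we use a neat simplified $(\omega_1,1)$-morass, which we just call a \emph{morass}. It consists of ordinals $\theta_\alpha$ and sets $\Fcal_{\alpha\beta}$ of increasing maps from $\theta_\alpha$ to $\theta_\beta$, for $\alpha<\beta\le\omega_1$. We need the following properties, all from \cite{Vel}.
\begin{itemize}
\item[(M1)] $\theta_0=1$ and $\theta_{\omega_1}=\omega_2$. If $\beta<\omega_1$, then $\theta_\beta$ and $\Fcal_{\alpha\beta}$ are countable.
\item[(M2)] $\Fcal_{\alpha\gamma}=\{f\circ f':f\in\Fcal_{\beta\gamma},\ f'\in\Fcal_{\alpha\beta}\}$ for $\alpha<\beta<\gamma$.
\item[(M3)] $\Fcal_{\alpha,\alpha+1}=\{\mathrm{id},f_\alpha\}$, and for each $\tau<\theta_\alpha$ either $f_\alpha(\tau)=\tau$ or $f_\alpha(\tau)\ge\theta_\alpha$.
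\item[(M4)] If $\beta$ is a limit, any two maps in $\bigcup_{\alpha<\beta}\Fcal_{\alpha\beta}$ factor through a single map in some $\Fcal_{\gamma\beta}$, $\gamma<\beta$.
\item[(M5)] The ranges of the maps in $\Fcal_{\alpha\beta}$ cover $\theta_\beta$.
\item[(M6)] If $f,f'\in\Fcal_{\alpha\beta}$ and $f(\tau)=f'(\tau')$, then $\tau=\tau'$ and $f\rest\tau=f'\rest\tau$.
\end{itemize}

\begin{thm}[Jensen, Velleman]\label{morass}
If $A\subseteq\omega_1$ and $\omega_1^{\Lbf[A]}=\omega_1$, then $\Lbf[A]$ satisfies $\CH$ and has a morass.
\end{thm}

See \cite[Chapter VIII]{Dev} and \cite{Vel}, or the summary in \cite[Section 3]{Weh}.

\section{Proof of theorems}

For Theorems \ref{main} and \ref{zfc}, assume $\GCH$ holds in $\Vbf$. Let $\kappa$ be either $\omega_2$ or inaccessible, and let $\lambda=\kappa^+$. Ordinals below $\lambda$ will index branches, and in this role we call them \emph{labels}. Fix a partition $\Seq{\Lambda_\alpha:\alpha<\lambda}$ of $\lambda$ into sets of size $\lambda$. We begin with the usual forcing for a Kurepa tree (see \cite{Jech}), together with the L\'evy collapse.

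\begin{defn}
$Q_0$ consists of all $p=(T_p,b_p,\ell_p)$ such that:
\begin{itemize}
\item $T_p\subseteq\Qbb^{<\omega_1}$ is countable, is closed under initial segments, and has a top level $T_p(\gamma_p)$ to which every node extends,
\item $t^\frown r\in T_p$ whenever $t\in T_p$ is below the top level and $r\in\Qbb$,
\item $b_p$ is an injection from a countable set of labels, the \emph{labels of $p$}, into $T_p(\gamma_p)$, and
\item $\ell_p\in\mathrm{Col}(\omega_1,{<}\kappa)$.
\end{itemize}
We let $q\le p$ if $T_q$ end extends $T_p$, $\ell_q\supseteq\ell_p$, and $b_q(x)\supseteq b_p(x)$ for every label $x$ of $p$.
\end{defn}

$Q_0$ adds a tree $T$ and distinct cofinal branches $b_x$ for $x<\lambda$. Put
\[
B=\{b_x:x<\lambda\},\qquad B_0=\{b_x:x<\kappa\}.
\]
For a tuple $\bar y$ of labels, $b_{\bar y}$ is the corresponding tuple of branches. For an $n$-tuple $\bar t$ of nodes, $[\bar t]$ is the set of its extensions in $B^n$. A \emph{disjoint family} is a set of pairwise disjoint injective $n$-tuples of labels, for some $n\ge1$. Since conditions are countable, a density argument gives the following.
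\begin{itemize}
\item[$(*)$] If $\Hcal\in\Vbf$ is an uncountable disjoint family, then $\{b_{\bar y}:\bar y\in\Hcal\}$ is dense in $B^n$.
\end{itemize}
In particular, each $[t]$ contains $\kappa$ points of $B_0$.

The next two definitions and Lemma \ref{extend} take place in an extension of $\Vbf^{Q_0}$ with the same $\omega_1$.

\begin{defn}\label{datum}
Let $\bar u$ be an $n$-tuple of nodes, $n\ge1$. Let $F$ be a $\subseteq$-preserving map from the tuples of nodes which extend $\bar u$ into $\Qbb^{<\omega_1}$. For $\bar a\in[\bar u]$ put $F(\bar a)=\bigcup_\gamma F(\bar a\rest\gamma)$. We call $\bar a$ \emph{good} if $F(\bar a)$ has length $\omega_1$ and every neighborhood of $\bar a$ contains points $\bar a^-,\bar a^+$ with $F(\bar a^-)<F(\bar a)<F(\bar a^+)$. We say $d=(n,\bar u,F,\Gamma)$ is a \emph{datum} if:
\begin{enumerate}
\item $\Gamma$ is a set of pairs $(x,\bar y)$, where $x$ is a label, $\bar y$ is an injective $n$-tuple of labels greater than $x$, and $b_{\bar y}$ is good,
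\item distinct pairs in $\Gamma$ have disjoint second coordinates, and
\item for each label $x$, the set $\{b_{\bar y}:(x,\bar y)\in\Gamma\}$ has size less than $\kappa$ and is dense in $[\bar u]$.
\end{enumerate}
We call $(x,\bar y)\in\Gamma$ a \emph{link}, with \emph{parent} $x$ and \emph{children} $y_i$. For $\psi\subseteq\Gamma$, $\ch(\psi)$ is the set of children of the links in $\psi$.
\end{defn}

The following poset adds a map $e:B\to B^n$ such that $g=F\circ e$ is increasing. Clauses (4) and (5) control the gaps in the range of $g$, which matters for the isomorphisms.

\begin{defn}\label{Qd}
For a datum $d$, $Q(d)$ consists of all $(A,e,g,\psi)$ such that:
\begin{enumerate}
\item $A\subseteq\omega_1$ is countable and closed, and consists of $0$ and limit ordinals.
\item $e=(e_i)_{i<n}$, the maps $e_i:T\rest A\to T$ and $g:T\rest A\to\Qbb^{<\omega_1}$ are tree embeddings, and $g$ preserves $<$.
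\item If $t\in T\rest A$ is not the root, then $e(t)\supseteq\bar u$ and $g(t)\subseteq F(e(t))$.
\item If $\gamma<\delta$ are consecutive in $A$ and $t\in T(\gamma)$, then the set $\{g(s):t\subseteq s\in T(\delta)\}$ is sparse over $T(\delta)\cup-T(\delta)$.
\item If $\delta$ is a limit point of $A$, $v\in T(\delta)\cup-T(\delta)$, and $v\rest\gamma\in\ran(g)$ for all $\gamma\in A\cap\delta$, then $v\in\ran(g)$.
\item $\psi\subseteq\Gamma$ is a countable function. The nodes $b_x\rest\max A$ for $x\in\dom(\psi)$ are distinct, and $e(b_x\rest\max A)=b_{\psi(x)}\rest\max A$.
\end{enumerate}
A condition is extended by end extending $A$ and extending $e,g,\psi$.
\end{defn}

\begin{lem}\label{extend}
Let $(A,e,g,\psi)\in Q(d)$, $x<\lambda$, $\eta<\omega_1$ and $v\in\Qbb^{\omega_1}$. There is an extension $(A',e',g',\psi')$ such that $\max A'>\eta$, $x\in\dom(\psi')$, and either $v\rest\max A'\notin\ran(g')$ or $v=F(b_{\bar y})$ for some $\bar y\in\ran(\psi)$.
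\end{lem}
\begin{proof}
Let $\gamma=\max A$ and $H=\{b_{\bar y}:\bar y\in\ran(\Gamma)\}$. For each $t\in T(\gamma)$ we choose $\bar a_t\in H\cap[e(t)]$. If $t\subseteq b_z$ for some $z\in\dom(\psi)$, then $z$ is unique and we take $\bar a_t=b_{\psi(z)}$. Otherwise we take any $\bar a_t$ with $F(\bar a_t)\ne v$. Let $M\prec H_\chi$ be countable and contain all these objects, and put $\delta=M\cap\omega_1$. Let
\[
W_t=\{F(\bar a)\rest\delta:\bar a\in M\cap H\cap[e(t)]\}.
\]
Since $H$ is dense in $[\bar u]$ and consists of good points, $W_t$ satisfies the hypothesis of Lemma \ref{sparse} by elementarity. It still does if we remove $v\rest\delta$, and we remove it unless $v=F(\bar a_t)$. So there is a copy $U_t\subseteq W_t$ of $\Qbb$ which contains $F(\bar a_t)\rest\delta$ and is sparse over $T(\delta)\cup-T(\delta)$.

The extensions of $t$ in $T(\delta)$ also form a copy of $\Qbb$. Let $g'$ map them isomorphically onto $U_t$, with $b_z\rest\delta$ going to $F(\bar a_t)\rest\delta$ if $z$ exists. For each such extension $s$ choose $\bar a\in M\cap H\cap[e(t)]$ with $F(\bar a)\rest\delta=g'(s)$, using $\bar a_t$ when possible, and put $e'(s)=\bar a\rest\delta$. By elementarity $g'(s)\subseteq F(e'(s))$. Distinct members of $H\cap M$ differ below $\delta$ in every entry, so each $e'_i$ is injective. Hence $(A\cup\{\delta\},e',g',\psi)$ is a condition.

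If $x\notin\dom(\psi)$, then $b_x$ splits below $\delta$ from every $b_z$ with $z\in\dom(\psi)$. So we may add a link $(x,\bar y)$ with $b_{\bar y}\supseteq e'(b_x\rest\delta)$, which exists by Definition \ref{datum}(3).
\end{proof}

\begin{defn}\label{iter}
An \emph{iteration} of length $\beta\le\lambda$ is given by $P_\alpha$-names $\dot d_\alpha$ for data, $0<\alpha<\beta$. The poset $P_\beta$ consists of all functions $p$ such that $0\in\dom(p)\subseteq\beta$, $\dom(p)$ is countable, $p(0)=(T_p,b_p,\ell_p)\in Q_0$, and for each nonzero $\alpha\in\dom(p)$:
\begin{itemize}
\item $p(\alpha)=(A^p_\alpha,e^p_\alpha,g^p_\alpha,\psi^p_\alpha)$ is an element of $\Vbf$ which $p\rest\alpha$ forces to be in $Q(\dot d_\alpha)$, and
\item $\max A^p_\alpha\le\gamma_p$, and all labels occurring in $\psi^p_\alpha$ are labels of $p$.
\end{itemize}
The order is coordinatewise. We write $A_\alpha,e_{\alpha,i},g_\alpha,\psi_\alpha$ for the unions along the generic filter, and $R_\alpha=\ch(\psi_\alpha)$, with $R_0=\emptyset$. We require that $P_\alpha$ forces the following about the set $\Gamma_\alpha$ of links of $d_\alpha$:
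\begin{equation}\label{ad}
|\ch(\Gamma_\alpha)\cap R_\xi|<\kappa\ \text{ for all }\xi<\alpha,
\qquad |\ch(\Gamma_\alpha)\setminus\Lambda_\alpha|\le\kappa.
\end{equation}
A condition $p$ is \emph{level} if $\max A^p_\alpha=\gamma_p$ for all nonzero $\alpha\in\dom(p)$.
\end{defn}

Fix an iteration of length $\beta\ge1$, and write $G_\beta$ for a generic filter. As usual, if $q\le p\rest\alpha$ in $P_\alpha$, then $q\cup p\rest[\alpha,\beta)$ is a condition below $p$.

A decreasing sequence $\Seq{p_k:k<\omega}$ is \emph{balanced} if $\delta=\sup_k\gamma_{p_k}$ is not attained and $\sup_k\max A_\alpha^{p_k}=\delta$ for every nonzero $\alpha\in\bigcup_k\dom(p_k)$. A \emph{thread} is then an element of $\Qbb^\delta$ whose proper initial segments are in $\bigcup_kT_{p_k}$. Each label $x$ of some $p_k$ has the thread $b_x^*=\bigcup_kb_{p_k}(x)$. The maps in the conditions extend by continuity to injections $e_{\alpha,i}^*$ and $g^*_\alpha$ on the threads. A countable set $\Theta$ of threads is \emph{full} if:
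\begin{itemize}
\item it contains each $b_x^*$ and an extension of each node of $\bigcup_kT_{p_k}$,
\item it is closed under each $e^*_{\alpha,i}$, and
\item it contains each thread $t$ such that $g^*_\alpha(t)\in\Theta\cup-\Theta$ for some $\alpha$.
\end{itemize}
Every countable set of threads is contained in a full set.

\begin{lem}\label{limit}
Assume $\Seq{p_k:k<\omega}$ is balanced and $\Theta$ is full. Form the coordinatewise union of the $p_k$, add $\Theta$ as the top level, add $\delta$ to each set $\bigcup_kA^{p_k}_\alpha$, and use $b_x^*,e^*_{\alpha,i},g^*_\alpha$ at the top. The result $p$ is a level condition below every $p_k$.
\end{lem}
\begin{proof}
Clearly $p(0)\in Q_0$. Assume $p\rest\alpha$ is a condition below every $p_k\rest\alpha$. We check Definition \ref{Qd} for $p(\alpha)$. Clauses (1), (2) and (6) pass to the limit, since $\Theta$ is closed under the $e^*_{\alpha,i}$. Clause (3) is forced at level $\delta$ because $F$ preserves $\subseteq$. Clause (4) has no new instance. If $v$ is as in clause (5) at level $\delta$, the preimages of its initial segments determine a thread $t$ with $g^*_\alpha(t)=v$. Then $t\in\Theta$ by fullness.
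\end{proof}

\begin{lem}\label{capture}
\begin{enumerate}
\item $P_\beta$ adds no countable sequences of ordinals, and the level conditions are dense.
\item If $M\prec H_\chi$ is countable and contains the iteration, then every $M$-generic sequence is balanced and $\{b^*_x:x\in M\cap\lambda\}$ is full.
\item In $\Vbf[G_\beta]$, $\Bcal(T)=B$ and $T$ has no Aronszajn subtree.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1) by induction on $\beta$. For $0<\alpha<\beta$, all conditions of $Q(d_\alpha)$ lie in $\Vbf$ by the induction hypothesis. So $P_{\alpha+1}$ is dense in $P_\alpha*Q(\dot d_\alpha)$, and we may apply Lemma \ref{extend} at coordinate $\alpha$. By bookkeeping, below any condition there is a balanced sequence which meets countably many given dense open sets. Now apply Lemma \ref{limit}.

For (2), genericity and Lemma \ref{extend} show that the sequence is balanced with $\delta=M\cap\omega_1$, and that each node lies on some $b^*_x$. For nonzero $\alpha\in M\cap\beta$ and $x\in M\cap\lambda$, some $\psi_\alpha^{p_k}$ contains a link $(x,\bar y)$. Then $e^*_{\alpha,i}(b^*_x)=b^*_{y_i}$. Now suppose $g^*_\alpha(t)=\pm b^*_z$, and use Lemma \ref{extend} with $v=\pm b_z$. The first alternative of that lemma cannot hold in any $p_k$. So some $p_k$ has a link $(x,\bar y)$ at $\alpha$ and forces $F_\alpha(b_{\bar y})=\pm b_z$, where $F_\alpha$ is the map of $d_\alpha$. Then $g^*_\alpha(b^*_x)=\pm b^*_z$, and hence $t=b^*_x$.

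For (3), let $M$ contain a name for a cofinal branch outside $B$, or for a subtree without cofinal branches. Along an $M$-generic sequence, each $b_x$ with $x\in M$ is forced to leave this object below $\delta$. The lower bound given by (2) forces that the object does not reach level $\delta$.
\end{proof}

Thus $A_\alpha$ is a club and $\psi_\alpha$ is defined on all labels. Each $e_{\alpha,i}$ is a continuous injection from $B$ to $B$, and $g_\alpha$ is continuous and strictly increasing on $B$. If $\psi_\alpha(x)=\bar y$, then
\begin{equation}\label{values}
e_{\alpha,i}(b_x)=b_{y_i}\qquad\text{and}\qquad g_\alpha(b_x)=F_\alpha(b_{\bar y}).
\end{equation}

We turn to the chain condition. Call $N\prec H_\chi$ \emph{appropriate} if it contains the iteration, $|N|<\kappa$, $N\cap\kappa\in\kappa$, and $N^\omega\subseteq N$. Every element of $H_\chi$ belongs to such a model, and such a model contains all hereditarily countable sets. For $p\in P_\beta$, let $p|N$ be the result of intersecting $\dom(p)$, $b_p$, $\ell_p$ and each $\psi^p_\alpha$ with $N$. The tree and the remaining tree embeddings are not changed. Note that $p|N\in N$.

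\begin{lem}\label{amalg}
$P_\beta$ has the $\kappa$-cc. Moreover, the following hold whenever $N$ is appropriate and $p$ is level.
\begin{enumerate}
\item $p|N\in P_\beta$.
\item Let $q\le p|N$ be in $N$. Let $y_0,\dots,y_{m-1}$, $m\ge0$, be distinct labels of $p$ which are neither in $N$ nor in $\ch(\psi^p_\alpha)$ for any $\alpha\in N$. Let $t_i\in T_q$ extend $b_p(y_i)$. Then there is $r\le p,q$ with $b_r(y_i)\supseteq t_i$ for all $i<m$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\beta$. For (1), let $\alpha\in\dom(p)\cap N$ be nonzero. Then $p\rest\alpha$ forces $(p|N)(\alpha)\in Q(\dot d_\alpha)$, since only links were removed. If $(p|N)\rest\alpha$ did not force this, it would have an extension in $N$ forcing the opposite. By (2) for $P_\alpha$, that extension would be compatible with $p\rest\alpha$, which is impossible.

For (2) we make two observations about links of $p$ at coordinates in $N$.

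First, the labels in such a link are either all in $N$ or all outside $N$. Indeed, let $\alpha,z\in N$. It is forced that fewer than $\kappa$ links of $\Gamma_\alpha$ involve $z$. By the $\kappa$-cc of $P_\alpha$, some set of size less than $\kappa$ is forced to contain all of them. We may take this set in $N$, and then it is a subset of $N$.

Second, a label outside $N$ is a child in at most one such link. At a single coordinate this is Definition \ref{datum}(2). For $\xi<\alpha$ in $N$, \eqref{ad} and the same covering argument show that $\ch(\Gamma_\alpha)\cap R_\xi$ is forced to be a subset of $N$.

Let $z\notin N$ be a label of $p$, and pass repeatedly from child to parent along these links. Parents are smaller than their children, so we arrive at a unique label $\rho(z)\notin N$ which is not a child in any of them. We call such labels \emph{initial}. The path gives a formal composition $w_z$ of maps $e_{\alpha,i}$ with $\alpha\in\dom(p)\cap N$. Since $p$ is level, $b_p(z)=w_z(b_p(\rho(z)))$, where $w_z$ is evaluated in $p$. Each $y_i$ is initial.

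Choose level conditions $q\ge q_0\ge q_1\ge\cdots$ in $N$ with strictly increasing heights. For each initial $y$ we choose an increasing sequence of nodes $t^k_y\in T_{q_k}(\gamma_{q_k})$ above $b_p(y)$, and above $t_i$ if $y=y_i$. We arrange that for every label $z\notin N$ of $p$ and every label $z'$ of some $q_j$ there is $k$ with
\[
w_z(t^k_{\rho(z)})\ne b_{q_k}(z').
\]
There are countably many requirements. One can be met at each step, because $w_z$ is injective and there are infinitely many choices for the next node. Let $t_y=\bigcup_kt^k_y$. By Lemma \ref{limit}, the $q_k$ have a level lower bound $q'$ whose top level contains every $t_y$, and whose labels and coordinates are in $N$.

Define $r$ from $q'$ as follows. For each label $z\notin N$ of $p$ put $b_r(z)=w_z(t_{\rho(z)})$, evaluated in $q'$. Put $\ell_r=\ell_{q'}\cup\ell_p$. At nonzero $\alpha\in\dom(p)\cap N$ add the links of $p(\alpha)$ to $q'(\alpha)$. At $\alpha\in\dom(p)\setminus N$ put $r(\alpha)=p(\alpha)$.

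The new values $b_r(z)$ extend the distinct nodes $b_p(z)$, and they avoid $\ran(b_{q'})$. So $b_r$ is injective. We check by induction on $\alpha$ that $r\rest\alpha$ is a condition below $p\rest\alpha$ and $q'\rest\alpha$. Only clause (6) of Definition \ref{Qd} at $\alpha\in\dom(p)\cap N$ needs attention. Each link is forced into $\Gamma_\alpha$ by $p\rest\alpha$ or by $q'\rest\alpha$. The links of $p$ inside $N$ already belong to $q'$. The other links of $p$ have parents outside $N$, so $\psi^r_\alpha$ is a function. They satisfy the required equation by the definition of the $w_z$. Finally, the parents have distinct nodes at level $\max A^r_\alpha=\gamma_r$ because $b_r$ is injective. This proves (2).

Let $\mathcal A$ be a maximal antichain, and take an appropriate $N$ containing it. For level $p$, some $q\in N$ extends both $p|N$ and a member of $\mathcal A\cap N$. By (2), $p$ is compatible with that member. So $\mathcal A\subseteq N$.
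\end{proof}

It follows that $\Vbf[G_\beta]$ satisfies $\CH$, $\kappa=\omega_2$ and $\lambda=\omega_3$. We call a label \emph{free over $N$} if it is outside $N\cup\bigcup_{\alpha\in N\cap\beta}R_\alpha$. Lemma \ref{amalg}(2) applies to the labels of $p$ which $p$ forces to be free. The next two lemmas use this.

\begin{lem}\label{luzin}
In $\Vbf[G_\beta]$, let $\Hcal$ be a disjoint family of $n$-tuples such that for each $\alpha<\beta$ fewer than $\kappa$ of them meet $R_\alpha$. If $Z\subseteq B^n$ is nowhere dense, then $b_{\bar y}\in Z$ for fewer than $\kappa$ many $\bar y\in\Hcal$.
\end{lem}
\begin{proof}
Take an appropriate $N$ containing a name $\dot Z$ for $Z$ which is forced to be nowhere dense. All but fewer than $\kappa$ tuples in $\Hcal$ consist of free labels. Suppose $\bar y$ is an injective tuple of labels of a level condition $p$ which forces them to be free. In $N$ find $q\le p|N$ and $\bar t\supseteq b_p(\bar y)$ in $T_q$ such that $q$ forces $[\bar t]\cap\dot Z=\emptyset$. Lemma \ref{amalg}(2) gives an extension of $p$ which forces $b_{\bar y}\notin\dot Z$.
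\end{proof}

We say $Y\subseteq\Qbb^{\omega_1}$ is \emph{reachable} if there is a continuous map from a subset of some $B^m$, $m<\omega$, into $Y$ whose range has size $\kappa$. Subsets of $B$ or of $-B$ of size $\kappa$ are reachable. The following lemma is the only place where we need an inaccessible cardinal.

\begin{lem}\label{finite}
Assume $\kappa$ is inaccessible in $\Vbf$. In $\Vbf[G_\beta]$, every set of $\kappa$ cofinal branches of an $\omega_1$-tree is reachable.
\end{lem}
\begin{proof}
Let $\dot S$ be a name for an $\omega_1$-tree, and fix an appropriate $N$ containing it. A \emph{pointed condition} is a pair $(p,\bar y)$, where $p$ is level and $\bar y$ is a finite injective tuple of labels of $p$ which $p$ forces to be free over $N$. Its \emph{trace} is
\[
\tr(p,\bar y)=(p|N,\,b_p(\bar y)).
\]
Traces belong to the poset of pairs $(q,\bar t)$, where $q\in P_\beta\cap N$ and $\bar t$ is a tuple of nodes of $T_q$, ordered by extension in both coordinates. Lemma \ref{amalg}(2) gives:
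\begin{itemize}
\item[$(\dagger)$] If $a\le\tr(p,\bar y)$, there is a level $p'\le p$ with $\tr(p',\bar y)\le a$.
\end{itemize}

Let $p_*$ force that $\dot c\in\Bcal(\dot S)$. We say $(p,\bar y)$ \emph{determines} $\dot c$ if there are no level $p_0,p_1\le p$ such that $\tr(p_0,\bar y)$ and $\tr(p_1,\bar y)$ are compatible while $p_0,p_1$ force $\subseteq$-incomparable sequences to be initial segments of $\dot c$. We claim that some $(p,\bar y)$ with $p\le p_*$ determines $\dot c$.

Assume not. A \emph{system} is a finite family of pointed conditions below $p_*$, with tuples of the same length, together with a common lower bound $a$ of their traces. We can refine a system in three ways.
\begin{itemize}
\item[(i)] \emph{Move a member into a dense open set.} Apply $(\dagger)$, extend to a level condition in the set, and let the new trace be the new $a$.
\item[(ii)] \emph{Split a member.} Apply $(\dagger)$. The result does not determine $\dot c$, so replace it by two witnesses $p_0,p_1$. Let the new $a$ be a common lower bound of their traces.
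\item[(iii)] \emph{Append a label $y$ to the tuple of a member}, where $y$ is an unlisted label of that member which it forces to be free. Apply $(\dagger)$ to this member, append $y$, and let $(q,\bar t^\frown t)$ be the new trace. Then treat the other members in turn. Apply $(\dagger)$ with $(q,\bar t)$, extend to a level condition with a new free label placed above $t$, and append this label. Use the resulting trace as $(q,\bar t^\frown t)$ for the next member. The last trace is the new $a$.
\end{itemize}
New free labels exist in (iii) because, by \eqref{ad} and the $\kappa$-cc, all large enough elements of $\Lambda_0$ are forced to be free over $N$.

Take a countable $M\prec H_\chi$ containing all these objects, and let $\delta=M\cap\omega_1$. Enumerate the dense open sets in $M$ and the labels in $M$. Starting with one member and the empty tuple, we perform $\omega$ rounds, each inside $M$. In round $k$ we move every member into the $k$-th dense open set. Next, for each member, we append those of the first $k$ labels which are eligible in (iii). Finally we split every member.

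Each $h\in2^\omega$ gives an $M$-generic sequence. Let $\Theta_h$ be the set of threads of its labels. This set is full by Lemma \ref{capture}. Let $p^h$ be the lower bound with top level $\Theta_h$ from Lemma \ref{limit}. The conditions $p^h$ force pairwise distinct values for $\dot c\rest\delta$.

We show that $\Theta_h$ does not depend on $h$. The restrictions to $N$ of the conditions along $h$ interleave with the first coordinates of the lower bounds $a$. So the tree below $\delta$, the threads of labels in $M\cap N$, and the maps $e^*_{\alpha,i}$ for $\alpha\in M\cap N$ do not depend on $h$. Neither does the thread of the $j$-th listed label, which is the union of the $j$-th nodes of the lower bounds $a$. By genericity, each label in $M\setminus N$ is either eventually listed along $h$, or becomes a child of a smaller label in $M$ at a coordinate in $M\cap N$. By induction on labels, $\Theta_h$ is therefore the closure of the threads just described under the maps $e^*_{\alpha,i}$, $\alpha\in M\cap N$.

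It follows that $p^h|N$ is the same condition for all $h$. Extend it in $N$ to a condition $q$ which decides the countable set $\dot S(\delta)$. By Lemma \ref{amalg}, $q$ is compatible with every $p^h$. So this countable set contains $2^{\aleph_0}$ values of $\dot c\rest\delta$. This contradiction proves the claim.

Now work in $\Vbf[G_\beta]$ and let $c\in\Bcal(S)$. By the claim, some $(p,\bar y)$ with $p\in G_\beta$ determines a name $\dot c$ for $c$. Let $\Sigma\in\Vbf$ be the set of pairs $(\tr(p',\bar y),s)$ such that $p'\le p$ is level and forces $s\subseteq\dot c$. For a tuple $\bar a$ of branches put
\[
\Phi_\Sigma(\bar a)=\bigcup\{s:((q,\bar t),s)\in\Sigma\text{ for some }q\in G_\beta\text{ and }\bar t\subseteq\bar a\},
\]
whenever this union belongs to $\Qbb^{\omega_1}$. The map $\Phi_\Sigma$ is continuous on its domain. Also $\Phi_\Sigma(b_{\bar y})=c$. Indeed, every proper initial segment of $c$ occurs in the union. Any trace $(q,\bar t)$ which contributes is compatible with the trace of each level condition in $G_\beta$ below $p$, so it contributes only initial segments of $c$.

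Finally $\Sigma\subseteq N$, and $2^{|N|}<\kappa$ in $\Vbf$. So $\Bcal(S)$ is covered by the ranges of fewer than $\kappa$ maps $\Phi_\Sigma$. One of these ranges contains $\kappa$ of the given branches.
\end{proof}

We now find the data. The point is that a reachable set can be pulled back along earlier embeddings until \eqref{ad} holds.

\begin{lem}\label{data}
Let $\beta<\lambda$. In $\Vbf[G_\beta]$, assume $X\subseteq B_0$ and $Y$ is reachable of size $\kappa$. There is a datum $(n,\bar u,F,\Gamma)$ which satisfies \eqref{ad} at stage $\beta$, such that $F(b_{\bar y})\in Y$ for each link $(x,\bar y)$ with $b_x\in X$. If $Y\subseteq\varepsilon B$, where $\varepsilon=\pm1$, we can also arrange that $F(b_{\bar y})\in\varepsilon B\setminus Y$ for all other links.
\end{lem}
\begin{proof}
Let $\Phi$ witness that $Y$ is reachable. If $Y\subseteq\varepsilon B$, take $\Phi(b)=\varepsilon b$. Choose tuples $\bar a^\nu\in\dom(\Phi)$ with distinct $\Phi$-values, for limit ordinals $\nu<\kappa$. Enumerate $\beta$ as $\Seq{\alpha_j:j<\kappa}$, allowing repetitions.

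Start from the label of $a^\nu_i$. As long as the current label belongs to some $R_{\alpha_j}$ with $j<\nu$, pass to its parent in $\psi_{\alpha_j}$. This stops after finitely many steps. So
\[
a^\nu_i=w_i^\nu(b_{z^\nu_i}),\qquad z_i^\nu\notin\bigcup_{j<\nu}R_{\alpha_j},
\]
where $w^\nu_i$ is a finite composition of maps $e_{\alpha_j,l}$ with $j<\nu$. By Fodor's lemma and the $\Delta$-system lemma, we may restrict to $\kappa$ many $\nu$ for which the following hold. The maps $w_i^\nu=w_i$ and the equalities among the $z^\nu_i$ do not depend on $\nu$. Some of the $z^\nu_i$ are constant, and the others, listed without repetition as $\bar y^\nu$, form a disjoint family $\Hcal$ of $n$-tuples. Here $n\ge1$ because the $\bar a^\nu$ are distinct.

Only the tuples $\bar y^\nu$ with $\nu\le j$ can meet $R_{\alpha_j}$, so Lemma \ref{luzin} applies to $\Hcal$. On $H=\{b_{\bar y}:\bar y\in\Hcal\}$, the map $\Psi(b_{\bar y^\nu})=\Phi(\bar a^\nu)$ is continuous and injective.

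Remove from $B^n$ all cones which contain fewer than $\kappa$ points of $H$. There are only $\aleph_1$ cones, so the remaining closed set contains $\kappa$ points of $H$. By Lemma \ref{luzin} it contains a cone $[\bar u]$. Every subcone of $[\bar u]$ contains $\kappa$ points of $H$. For $\bar s\supseteq\bar u$, let $F(\bar s)$ be the longest common initial segment of the values of $\Psi$ on $H\cap[\bar s]$. By continuity, $F$ agrees with $\Psi$ on $H\cap[\bar u]$.

The points of $[\bar u]$ which are not good are covered by $\aleph_1$ nowhere dense sets. First, for each $\gamma$, the set where $F$ has length at least $\gamma$ is open and contains $H\cap[\bar u]$. Second, fix $\bar s\supseteq\bar u$ and consider the set of $\bar a\in[\bar s]$ for which there are $\bar a^\pm\in[\bar s]$ with $F(\bar a^-)<F(\bar a)<F(\bar a^+)$. It is open. It is dense in $[\bar s]$, because every subcone contains three points of $H$.

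By Lemma \ref{luzin}, every subcone of $[\bar u]$ thus contains $\kappa$ good points of $H$. By recursion on the labels $x<\kappa$ with $b_x\in X$, choose pairwise disjoint sets $\Hcal_x\subseteq\Hcal$ of size $\aleph_1$. We choose them so that their tuples have entries above $x$ and give a dense set of good points in $[\bar u]$.

For the other labels, fix in $\Vbf$ a disjoint family of $\lambda$ many $n$-tuples from $\Lambda_\beta$, partitioned into $\lambda$ groups of size $\aleph_1$. Discard the groups which share a label with $\Hcal$ or with $\bigcup_{\alpha<\beta}R_\alpha$. By \eqref{ad}, there are at most $\kappa$ of these. Then discard the groups which give a point of $[\bar u]$ that is not good. By Lemma \ref{luzin}, there are fewer than $\kappa$ of these. Assign distinct remaining groups to the labels $x$ with $b_x\notin X$, so that the entries in the group of $x$ are above $x$. Let $\Hcal_x$ consist of the $\bar y$ in this group with $b_{\bar y}\in[\bar u]$. By $(*)$, $\Gamma=\{(x,\bar y):x<\lambda,\ \bar y\in\Hcal_x\}$ is as required.

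If $Y\subseteq\varepsilon B$, then $n=1$ and $\Psi$ is the restriction of the continuous injection $\varepsilon w_0:B\to\varepsilon B$. Since $H$ is dense in $[\bar u]$, we have $F(b)=\varepsilon w_0(b)$ for every good $b$. So it suffices also to discard the at most $\kappa$ groups which give a point $b$ with $\varepsilon w_0(b)\in Y$.
\end{proof}

If $g:B\to B$ is strictly monotone and $v\in B\setminus g[B]$, then the points mapped below $v$ and the points mapped above $v$ form a cut of $B$. We call $g$ \emph{tight} if every such cut is at an end of a cone. This means that its lower half is $\{b:b<s\}$ or $\{b:b<s\}\cup[s]$ for some $s\in T$.

\begin{lem}\label{model}
There is an iteration of length $\lambda$ which forces the following.
\begin{enumerate}
\item Whenever $X\subseteq B_0$, $Y\subseteq B$ and $|Y|=\aleph_2$, there is a tight continuous strictly increasing $g:B\to B$ with thin range such that $g^{-1}[Y]=X$. There is also such a strictly decreasing map.
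\item If $\kappa$ is inaccessible in $\Vbf$, $S$ is an $\omega_1$-tree, and $Y\subseteq\Bcal(S)$ has size $\aleph_2$, then some $<$-preserving club embedding of $T$ into $S$ maps $B_0$ into $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $P_\beta$ has size $\lambda$ and the $\kappa$-cc, and $\lambda^\kappa=\lambda$. A pair $(X,Y)$ with $X\subseteq B_0$, $Y\subseteq\Qbb^{\omega_1}$ and $|Y|=\kappa$ is coded by a subset of $\kappa$. So the usual bookkeeping presents every such pair of the final model at cofinally many stages. At each stage use the datum of Lemma \ref{data} for the given pair, including its last assertion when it applies. If $Y$ is not reachable at that stage, use the pair $(\emptyset,B_0)$ instead.

For (2), take a stage $\alpha$ which treats $(B_0,Y)$ and at which $S$ has appeared. By Lemma \ref{finite} and \eqref{values}, $g_\alpha[B_0]\subseteq Y$. Every node of $T$ lies on a member of $B_0$, so $g_\alpha$ maps $T\rest A_\alpha$ into $S$.

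For (1), let $\varepsilon=\pm1$, take a stage $\alpha$ which treats $(X,\varepsilon Y)$, and put $g=\varepsilon g_\alpha$. Then $g$ maps $B$ into $B$ and $g^{-1}[Y]=X$. Its range is thin by the first part of sparseness in Definition \ref{Qd}(4).

To see that $g$ is tight, let $v\in\varepsilon B\setminus g_\alpha[B]$. Since $B=\Bcal(T)$, there is a least $\delta\in A_\alpha$ such that $v\rest\delta$ is not a value of $g_\alpha$. By Definition \ref{Qd}(5), $\delta$ has a predecessor $\gamma$ in $A_\alpha$. Let $g_\alpha(t)=v\rest\gamma$. By the second part of sparseness, the cut determined by $v$ is at an end of $[t]$, or at an end of $[s]$ for some $s\in T(\delta)$ above $t$.
\end{proof}

Work in the model of Lemma \ref{model}. We now define the line $K$. For each nonempty open convex $J\subseteq B$, choose a cone $[t]\subseteq J$ and apply Lemma \ref{model}(1) to $B_0$ and $B_0\cap[t]$. The range $C_J$ of the resulting map is a thin perfect subset of $[t]$. Every nonempty relatively open subset of $C_J$ contains $\aleph_2$ points of $B_0$. Put $C_0=\emptyset$ and
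\[
C_{n+1}=C_n\cup\bigcup\{C_J:J\text{ is a convex component of }B\setminus C_n\}.
\]
By induction, $C_{n+1}$ is perfect. It is also thin. Indeed, fix a node $t$. Apart from finitely many cones $[t^\frown r]$, the set $[t]$ is covered by finitely many components $J$ of $B\setminus C_n$, and each $C_J$ is thin. Let
\[
E=\bigcup_{n<\omega}C_n,\qquad K=E\cap B_0.
\]
Then $E$ is perfect and meets every component of every $B\setminus C_n$. By thinness there is such a component between any two points of $C_n$. So $C_n$ is nowhere dense in $E$.

Call $X\subseteq K$ \emph{large} if it has $\aleph_2$ points in every nonempty relatively open subset of $E$. The set $K$ is large. So is each dense $\aleph_2$-dense suborder of $K$, since every cone which meets $E$ contains two of its points.

\begin{lem}\label{iso}
If $X,Y\subseteq K$ are large, then $X$ is isomorphic to both $Y$ and $Y^*$.
\end{lem}
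\begin{proof}
A \emph{block} is a nonempty subset of $E$ which is convex and clopen in $E$. Blocks are perfect, so they have cofinality and coinitiality $\omega$. Every block can be cut into two blocks at the end of a cone. A \emph{matching} of blocks $J,J'$ consists of partitions of $J$ and $J'$ into points and blocks, and an order isomorphism between the partitions. It must take blocks to blocks and points to points, and a point must be in $X$ exactly when its image is in $Y$.

We claim that for all blocks $J,J'$ and all $n$ there is a matching in which every element of $C=C_n\cap J$ is a point of the partition. Since $C$ is nowhere dense in $J$, there is an increasing $\mathbb Z$-sequence of disjoint blocks in $J\setminus C$ which is cofinal and coinitial in $J$. Cut $J$ inside each of these blocks, and also cut $J'$ into a $\mathbb Z$-sequence of blocks. By treating corresponding pieces separately, we may assume that $J$ has points below and above all of $C$. We may also assume $C\ne\emptyset$, so that $C$ is perfect.

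Let $g$ be the increasing map given by Lemma \ref{model}(1) for $X\cap J$ and $Y\cap J'$. Since $X\cap J$ is dense in $J$ and $J'$ is closed, $g[J]\subseteq J'$. The set $C'=g[C]$ is perfect. For $c\in C$ we have $c\in X$ if and only if $g(c)\in Y$.

Say that $a\notin C$ \emph{realizes} the initial segment $\{c\in C:c<a\}$, and similarly for $C'$. The points of $J\setminus C$ which realize a given segment form a convex open subset of $J$. This set is also closed, because every point of $C$ is a limit of $C$ from both sides. So $J$ is partitioned into the points of $C$ and one block for each segment realized in $J$. The same holds for $J'$ and $C'$. It remains to show that $I$ is realized in $J$ if and only if $g[I]$ is realized in $J'$.

If $a\in J$ realizes $I$, then $g(a)$ realizes $g[I]$. Conversely, let $v\in J'$ realize $g[I]$. The segments $\emptyset$ and $C$ are realized in $J$, so assume $I$ is neither. We first find $a\in B$ which realizes $I$. If $v\in g[B]$, take its preimage. Otherwise, by tightness, the cut determined by $v$ is at an end of a cone $[s]$. Since $C$ is thin, any $a\in[s]$ close enough to that end will do. Now $a$ lies between two points of $C$ and is not in $C$, so $a\notin C_n$. The component of $a$ in $B\setminus C_n$ contains a point of $E$. This point realizes $I$, and it is in $J$ by convexity. This proves the claim.

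Start by matching the block $E$ with itself. At step $2n$ apply the claim, for $n$, to every matched pair of blocks. At step $2n+1$ do the same with the two sides exchanged. On both sides, each element of $E$ eventually becomes a point of the partition. The matched points form an order automorphism of $E$ which takes $X$ onto $Y$. Using order reversing matchings and the decreasing maps of Lemma \ref{model}(1), the same argument gives $X\cong Y^*$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{zfc}]
By passing to $\Lbf$ we may assume $\GCH$. Let $\kappa$ be inaccessible for Theorem \ref{main}, and let $\kappa=\omega_2$ for Theorem \ref{zfc}. The model of Lemma \ref{model} satisfies $\CH$. By Lemmas \ref{lines}, \ref{top} and \ref{capture}, $K$ is a Kurepa line of size $\aleph_2$ with no Aronszajn suborder. By Lemma \ref{iso}, it is isomorphic to $K^*$ and to its dense $\aleph_2$-dense suborders. Since $K\subseteq B_0$, it is minimal by Lemma \ref{model}(1).

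Assume $\kappa$ is inaccessible. By Lemmas \ref{lines} and \ref{model}(2), $B_0$ embeds into every Kurepa line, and hence so does $K$. Lemma \ref{model}(2) also shows that $T$ club embeds into every normal Kurepa tree.
\end{proof}

We finish with the lower bound, and drop the assumptions made at the start of this section. Assume there is a morass. For $\xi<\omega_2$ and $\alpha<\omega_1$, let $c_\xi(\alpha)$ be the unique $\tau$ which is sent to $\xi$ by some map in $\Fcal_{\alpha\omega_1}$. By (M2), (M5) and (M6), $c_\xi(\beta)$ determines $c_\xi\rest\beta$. By (M4), if $\xi\ne\eta$ then $c_\xi\ne c_\eta$, and their first difference is at a successor $\beta+1$. By (M3), exactly one of $c_\xi(\beta+1)$ and $c_\eta(\beta+1)$ is then at least $\theta_\beta$.

Given a sequence $\sigma$ of maps $\sigma_\beta:\theta_\beta\to\{-1,1\}$, $\beta<\omega_1$, define
\[
a_\xi(\beta)=
\begin{cases}
0&\text{if }c_\xi(\beta+1)<\theta_\beta,\\
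\sigma_\beta(c_\xi(\beta))&\text{otherwise.}
\end{cases}
\]
If $c_\xi$ and $c_\eta$ first differ at $\beta+1$, then $a_\xi$ and $a_\eta$ first differ at $\beta$. Also $c_\xi(\beta)$ determines $a_\xi\rest\beta$. So $L_\sigma=\{a_\xi:\xi<\omega_2\}$ is a Kurepa line by Lemma \ref{lines}. We call a set of pairs $\xi<\eta<\omega_2$ \emph{unbounded} if its first coordinates are unbounded in $\omega_2$.

\begin{lem}\label{pairs}
Assume $\CH$ and fix a morass.
\begin{enumerate}
\item If all $\sigma_\beta$ are constantly $1$, then every unbounded set contains pairs $(\xi,\eta)$ and $(\xi',\eta')$ with $a_\xi<a_{\xi'}$ and $a_\eta<a_{\eta'}$.
\item There is $\sigma$ for which every unbounded set contains pairs $(\xi,\eta)$ and $(\xi',\eta')$ with $a_\xi<a_{\xi'}$ and $a_\eta>a_{\eta'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Seq{(\alpha_\iota,\tau_\iota):\iota<\omega_1}$ list all pairs $(\alpha,\tau)$ where $\alpha<\omega_1$ and $\tau:\omega\to\theta_\alpha$ is strictly increasing. For (2), choose $\sigma_\beta$ so that whenever $\iota,\alpha_\iota<\beta$ and $f\in\Fcal_{\alpha_\iota\beta}$, there are infinitely many $k$ with
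\[
\sigma_\beta(f(\tau_\iota(2k)))\ne\sigma_\beta(f(\tau_\iota(2k+1))).
\]
This is possible because there are only countably many such $\iota$ and $f$.

Let $Z$ be unbounded. Choose $\aleph_2$ pairwise disjoint strictly increasing sequences $\Seq{\xi_k:k<\omega}$ with $(\xi_{2k},\xi_{2k+1})\in Z$ for all $k$. Each of them has the form $f\circ\tau_\iota$ with $f\in\Fcal_{\alpha_\iota\omega_1}$. To see this, take $\zeta$ above the sequence. By (M2), (M4) and (M5), there is $\alpha$ such that each $\{\xi_k,\zeta\}$ lies in the range of a map in $\Fcal_{\alpha\omega_1}$. By (M6), any one of these maps covers the whole sequence.

Now $\aleph_2$ of the sequences have the same $\iota$. Fix a countable $\gamma>\iota,\alpha_\iota$. Since $\Fcal_{\alpha_\iota\gamma}$ is countable, two of these sequences, $\Seq{\xi_k}$ and $\Seq{\xi'_k}$, satisfy $c_{\xi_k}(\gamma)=c_{\xi'_k}(\gamma)$ for all $k$.

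For each countable $\beta\ge\gamma$, both $\Seq{c_{\xi_k}(\beta):k<\omega}$ and $\Seq{c_{\xi'_k}(\beta):k<\omega}$ are images of $\tau_\iota$ under maps in $\Fcal_{\alpha_\iota\beta}$. So both are increasing, and by (M6), if they agree at $k$ then they agree below $k$. Hence the level of the first difference between $c_{\xi_k}$ and $c_{\xi'_k}$ is nonincreasing in $k$. It has a constant value $\beta+1>\gamma$ for all $k\ge k_0$, for some $k_0$.

By symmetry assume $c_{\xi'_{k_0}}(\beta+1)\ge\theta_\beta$. Then for all $k\ge k_0$ we have $c_{\xi'_k}(\beta+1)\ge\theta_\beta$, and so $c_{\xi_k}(\beta+1)<\theta_\beta$. Therefore, for $k\ge k_0$,
\[
a_{\xi_k}<a_{\xi'_k}\quad\Longleftrightarrow\quad\sigma_\beta(c_{\xi_k}(\beta))=1.
\]
Both statements follow by comparing $(\xi_{2k},\xi_{2k+1})$ with $(\xi'_{2k},\xi'_{2k+1})$ for a suitable large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
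Since $\omega_2$ is a successor cardinal in $\Lbf$, there is $A\subseteq\omega_1$ such that $\Lbf[A]$ computes $\omega_1$ and $\omega_2$ correctly. Fix a morass in $\Lbf[A]$ by Theorem \ref{morass}. It remains a morass in every larger inner model, including $\Vbf$. Let $L=L_\sigma$, where all $\sigma_\beta$ are constantly $1$.

Assume for a contradiction that some Kurepa line embeds into both $L$ and $L^*$. Then there is a strictly decreasing partial map from $L$ to $L$ of size $\aleph_2$. It has at most one fixed point. So this map or its inverse gives an unbounded set $Z$ which contains no two pairs as in Lemma \ref{pairs}(1). Let
\[
U=\{(a_\xi\rest\gamma,a_\eta\rest\gamma):(\xi,\eta)\in Z,\ \gamma<\omega_1\}.
\]
This is a set of pairs of nodes of an $\omega_1$-tree in $\Lbf[A]$. So there is $A'\subseteq\omega_1$ with $A,U\in\Lbf[A']$. Let $Z'$ be the set of all pairs $\xi<\eta$ such that $(a_\xi\rest\gamma,a_\eta\rest\gamma)\in U$ for every $\gamma$. Then $Z'\in\Lbf[A']$ and $Z'\supseteq Z$. Since $\Lbf[A']$ satisfies $\CH$, the set $Z'$ contains two pairs as in Lemma \ref{pairs}(1). The two inequalities are witnessed at a countable level. So they also hold for two pairs from $Z$, which is a contradiction.

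Now assume $\CH$, and let $\sigma$ be as in Lemma \ref{pairs}(2). Applying that statement to a map or its inverse, we see that every strictly increasing partial map from $L_\sigma$ to $L_\sigma$ moves at most $\aleph_1$ points. So no Kurepa line embeds into two subsets of $L_\sigma$ whose intersection has size at most $\aleph_1$. There are $\aleph_3$ subsets of $L_\sigma$ of size $\aleph_2$ whose pairwise intersections have size at most $\aleph_1$. A basis needs a different element for each of them.
\end{proof}

\end{document}
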